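\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A short proof of uniqueness for mean field equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the uniqueness theorem of Gui and Moradifam for mean field equations with general Dirichlet data from Bol's inequality and one application of Fubini's theorem. No rearrangement, radial comparison or differential inequality for distribution functions is needed. The original statement is false as written and requires two corrections, one for unequal right-hand sides and one for irregular domains at mass $8\pi$. We prove the corrected statement and show by examples that neither correction can be omitted.
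\end{abstract}

\section{Introduction}

On a bounded domain $\Omega\subset\R^2$, the Dirichlet problem for the mean field equation with a positive weight $K$ reads
\begin{equation}\label{MF}
\left\{\begin{array}{ll}
\Delta u+\rho\,\dfrac{Ke^u}{\int_\Omega Ke^u}=f&\text{in }\Omega,\\[2mm]
u=g&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
For $K\equiv1$ and $f=g=0$, uniqueness on sufficiently regular simply-connected domains is due to Suzuki \cite{S} when $0<\rho<8\pi$, and to Chang, Chen and Lin \cite{CCL} when $\rho=8\pi$. Bartolucci and Lin \cite{BL} removed the topological restriction. To handle general data, Gui and Moradifam formulated the following statement, together with an equivalent weighted version.

\medskip\noindent
{\bf Statement A.} (Theorem 1.2 in the arXiv version of \cite{GM}) \textit{On a bounded simply-connected domain $\Omega$, let $w_1,w_2\in C^2(\Omega)\cap C(\overline\Omega)$ be distinct functions such that, for a constant $c$,
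\begin{equation}\label{pair}
\Delta w_i+e^{w_i}=f_i\ \text{ in }\Omega,\qquad \int_\Omega e^{w_i}dx=\rho,\qquad w_2-w_1=c\ \text{ on }\partial\Omega .
\end{equation}
If $f_2\ge f_1\ge0$, then $\rho>8\pi$.}

\medskip
This cannot be proved as it stands. On the unit disc, the functions
\begin{equation}\label{easy}
w_1=0,\qquad w_2=|x|^2-\ln(e-1)
\end{equation}
have $f_1=1$, $f_2=4+e^{w_2}$ and $\rho=\pi$. Moreover, even for $f_1=f_2=0$, the value $\rho=8\pi$ occurs on a Jordan domain with inward cusps (Section 5).

We shall prove the following corrected form. Call $p$ a \emph{density point} of $\Omega$ if $|\Omega\cap B_r(p)|/\pi r^2\to1$ as $r\to0$. There is no such point on the boundary of a Lipschitz domain, or of any domain with an exterior cone at each boundary point.

\begin{theorem}\label{main}
On a bounded simply-connected domain $\Omega$, let $w_1,w_2\in C^2(\Omega)\cap C(\overline\Omega)$ be distinct functions satisfying \eqref{pair}, with
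\begin{equation}\label{sign}
f_1\ge0\quad\text{and}\quad(f_2-f_1)(w_2-w_1-c)\ge0\quad\text{in }\Omega.
\end{equation}
Then $\rho\ge8\pi$. Moreover $\rho>8\pi$, unless $f_1\equiv f_2\equiv0$ and $\partial\Omega$ contains a density point of $\Omega$.
\end{theorem}

Condition \eqref{sign} always holds when $f_1=f_2\ge0$, which is the case needed for uniqueness. It also holds when $f_2\ge f_1\ge0$ and $w_2-w_1\ge c$. The weighted version, for $\Delta v_i+Ke^{v_i}=f_i$ with $f_1\ge-\Delta\ln K$, is the same theorem applied to $w_i=v_i+\ln K$, with $f_i+\Delta\ln K$ in place of $f_i$. In particular we have the next result.

\begin{corollary}\label{cor}
Let $\Omega$ be a bounded simply-connected domain, let $0<K\in C^2(\Omega)\cap C(\overline\Omega)$, and let $f\ge-\Delta\ln K$. For $0<\rho<8\pi$ and any $g$, problem \eqref{MF} has at most one solution in $C^2(\Omega)\cap C(\overline\Omega)$. This remains true for $\rho=8\pi$ if $\partial\Omega$ contains no density point of $\Omega$, or if $f\not\equiv-\Delta\ln K$.
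\end{corollary}

Simple connectivity enters only through Bol's inequality. The proof therefore extends to multiply-connected domains, under the hypotheses for which that inequality is established in \cite{BCJL}.

\begin{theorem}\label{multi}
On a bounded multiply-connected $C^1$ domain $\Omega$, let $w_1,w_2\in C^2(\Omega)\cap C(\overline\Omega)$ be distinct functions satisfying \eqref{pair} and \eqref{sign}. If $w_1\in C^1(\overline\Omega)$ and $w_1=\min_{\overline\Omega}w_1$ on $\partial\Omega$, then $\rho>8\pi$.
\end{theorem}

The argument of \cite{GM}, extended to singular data in \cite{BGJM}, rearranges $w_2-w_1$, proves that the rearrangement is locally Lipschitz, and compares it with radial solutions through interior and exterior Bol inequalities. The other known route \cite{S,CCL,BJL} combines nondegeneracy of the linearized problem with a priori bounds and continuation.

The work closest to ours is that of Gui, Hang and Moradifam \cite{GHM}. They prove the sphere covering inequality and its dual without rearrangement, by approximating a one-signed difference $w_2-w_1$ with Morse functions and finding a monotone combination of its distribution functions. The estimate \eqref{chain} on a single level curve and the weight $e^t$ appear there and go back to \cite{B,S}. Condition \eqref{sign} joins the hypotheses of their two inequalities. Integration over all levels was used on closed surfaces and for Neumann problems in \cite{LL,L}.

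Our simplification is that, when the masses agree, the integral of the right side of \eqref{chain} is controlled by an exact identity which has nothing to do with the equation. It treats the levels above and below $c$ together and requires no regularity of distribution functions. The bound $\rho\ge8\pi$ then takes half a page, and the critical case is the equality case of the same computation.

\section{Preliminaries}

Apart from textbook facts, we use only Bol's isoperimetric inequality and its equality case; see \cite{B,S,CCL}. A \emph{cap} will mean an open geodesic disc in the round sphere of area $8\pi$.

\medskip\noindent
{\bf Theorem B.} (Propositions 2.1 and 3.1 in \cite{BCJL}) \textit{Let $\Omega$ be a bounded domain, and let $w\in C^2(\Omega)\cap C(\overline\Omega)$ satisfy $\Delta w+e^w\ge0$ and $\int_\Omega e^w\le8\pi$. Suppose that either}
\begin{itemize}
\item[(a)] \textit{$\Omega$ is simply-connected, or}
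\item[(b)] \textit{$\Omega$ is of class $C^1$, $w\in C^1(\overline\Omega)$, and $w=\min_{\overline\Omega}w$ on $\partial\Omega$.}
\end{itemize}
\textit{Then every nonempty open set $\omega\Subset\Omega$ of class $C^1$, connected or not, satisfies
\[
\Big(\int_{\partial\omega}e^{w/2}ds\Big)^2\ge\frac12\Big(\int_\omega e^w\Big)\Big(8\pi-\int_\omega e^w\Big).
\]
If equality holds, then $\Delta w+e^w=0$ in $\omega$ and $(\omega,e^w|dx|^2)$ is isometric to a cap.}

\medskip
In \cite{BCJL}, case (a) is stated for domains bounded by a rectifiable Jordan curve. The form above follows by passing to a smooth Jordan subdomain containing $\overline\omega$.

\section{An integral identity}

The identity below is the classical fact that the Gini index can be computed either from the Lorenz curve or as a mean difference \cite{YS}. We include its proof.

\begin{lemma}\label{gini}
Let $\mu$ be a measure on $\Omega$ of finite mass $\rho$, and let $\phi$ be a bounded measurable function, not a.e.\ zero, with $\int e^\phi d\mu=\rho$. Set
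\[
D(t)=\frac12\int_\Omega\sgn(\phi-t)\,(e^\phi-1)\,d\mu,\qquad\text{where }\sgn0=0.
\]
Then $D(t)\ge0$, with strict inequality if $\{\phi\ge t\}$ and $\{\phi\le t\}$ both have positive measure. Moreover
\begin{equation}\label{id}
2\int_\Omega D(\phi)\,e^\phi\,d\mu=\int_\R e^t\,\mu(\phi>t)\,\mu(\phi\le t)\,dt .
\end{equation}
\end{lemma}
{\bf Proof.} Write $h=e^\phi$. Since $h-1$ has integral zero,
\[
2D(t)=\int_\Omega\big(\sgn(\phi-t)+\sgn t\big)(h-1)\,d\mu .
\]
Both factors are nondecreasing in $\phi$ and vanish at $\phi=0$, so their product is nonnegative. It is positive on $\{\phi\ge t\}$ if $t>0$, on $\{\phi\le t\}$ if $t<0$, and on $\{\phi\ne0\}$ if $t=0$. This proves the first assertion.

The left side of \eqref{id} is
\[
\iint\sgn\big(h(x)-h(y)\big)\,\big(h(x)h(y)-h(y)\big)\,d\mu(x)\,d\mu(y).
\]
Averaging with the same expression with $x$ and $y$ exchanged gives
\[
\frac12\iint|h(x)-h(y)|\,d\mu(x)\,d\mu(y)=\iiint_{\{\phi(y)\le t<\phi(x)\}}e^t\,dt\,d\mu(x)\,d\mu(y),
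\]
which is the right side of \eqref{id}. \hfill$\Box$

\section{Proof of the main results}

{\bf Proof of Theorem \ref{main}.} Suppose $\rho\le8\pi$. Put $\phi=w_2-w_1$ and $d\mu=e^{w_1}dx$, and let $D$ be as in Lemma \ref{gini}. As the masses agree, $\phi$ is not constant. For $t\neq c$ in $I=(\min\phi,\max\phi)$ define
\[
\Omega_t=\begin{cases}\{\phi>t\}&\text{if }t>c,\\ \{\phi<t\}&\text{if }t<c,\end{cases}
\qquad m(t)=\mu(\Omega_t)>0 .
\]
In both cases $\Omega_t\Subset\Omega$. By Sard's theorem almost every $t\in I$ is a regular value, and then $\Omega_t$ has the $C^2$ boundary $\Gamma_t=\{\phi=t\}$. For such $t$, equality of the masses gives
\[
D(t)=\int_{\{\phi>t\}}(e^{w_2}-e^{w_1})\,dx=\int_{\{\phi<t\}}(e^{w_1}-e^{w_2})\,dx .
\]
Integrating $-\Delta\phi=e^{w_2}-e^{w_1}-(f_2-f_1)$ over $\Omega_t$ and using \eqref{sign}, we find
\[
\int_{\Gamma_t}|\nabla\phi|\,ds=D(t)-\int_{\Omega_t}|f_2-f_1|\,dx .
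\]
Let $L(t)=\int_{\Gamma_t}e^{w_1/2}ds$. By Theorem B and the Cauchy--Schwarz inequality,
\begin{equation}\label{chain}
\frac12m(8\pi-m)\le L^2\le\int_{\Gamma_t}|\nabla\phi|\,ds\int_{\Gamma_t}\frac{e^{w_1}}{|\nabla\phi|}\,ds\le D(t)\int_{\Gamma_t}\frac{e^{w_1}}{|\nabla\phi|}\,ds .
\end{equation}
Multiply by $2e^t$ and integrate over $I$. The coarea formula and Lemma \ref{gini} yield
\begin{equation}\label{key}
\begin{split}
\int_Ie^t\,m(8\pi-m)\,dt&\le2\int_{\{\nabla\phi\ne0\}}D(\phi)e^\phi d\mu\\
&\le2\int_\Omega D(\phi)e^\phi d\mu=\int_Ie^t\,m(\rho-m)\,dt .
\end{split}
\end{equation}
Since $m>0$, this proves $\rho\ge8\pi$.

\medskip
It remains to examine the case $\rho=8\pi$. Then equality holds throughout \eqref{key}, and hence throughout \eqref{chain} for almost every $t\in I$. Call these $t$ \emph{good}. For good $t$, the surface $(\Omega_t,e^{w_1}|dx|^2)$ is a cap, $f_1=f_2=0$ in $\Omega_t$, and
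\begin{equation}\label{grad}
|\nabla\phi|=\frac{D(t)}{L(t)}\,e^{w_1/2}\quad\text{on }\Gamma_t .
\end{equation}
Set $\Omega^\pm=\{\pm(\phi-c)>0\}$ and $Z=\{x\in\Omega:\phi(x)=c\}$. As in \cite{CCL,BJL}, we look at a point where $Z$ reaches the boundary. An area count will replace the use of Hopf's lemma there.

\medskip\noindent
\emph{Step 1: $f_1\equiv f_2\equiv0$, and $\emptyset\ne Z\subset\overline{\Omega^+}\cap\overline{\Omega^-}$.}
If $|Z|>0$, then $D(c)>0$ by Lemma \ref{gini}. As $\nabla\phi=0$ a.e.\ on $Z$, the second inequality in \eqref{key} would be strict. So $|Z|=0$, and $f_1\equiv f_2\equiv0$ by continuity.

Since $w_1$ is bounded, the Euclidean isoperimetric inequality gives $2L^2\ge\delta m$ for a fixed $\delta>0$. Thus $m(t)\le8\pi-\delta$ for good $t$, and so $\mu(\Omega^\pm)<8\pi$. These two masses add up to $8\pi$, so both sets are nonempty. Hence $Z\ne\emptyset$ and $D(c)>0$.

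Because $|Z|=0$, the function $D$ is continuous at $c$, and every point of $Z$ is a limit of points on good level curves. As $L^2\le8\pi^2$ for good $t$, \eqref{grad} shows that $\nabla\phi\ne0$ on $Z$. Therefore $\phi-c$ takes both signs near each point of $Z$.

\medskip\noindent
\emph{Step 2: $\overline Z$ contains a point $p\in\partial\Omega$.}
Otherwise $Z$ is compact, and the boundary of a small smooth neighborhood of $Z$ contains a Jordan curve in $\Omega\setminus Z$ which surrounds a point of $Z$. On this curve $\phi-c$ has one sign, so the curve lies in $\Omega_t$ for some good $t$. This is impossible, since $\Omega_t$ is simply-connected and disjoint from $Z$.

\medskip\noindent
\emph{Step 3: $p$ is a density point of $\Omega$.}
Fix a good $t_0>c$. For small $r>0$ choose $x\in\Omega^+$ with $|x-p|<r^2$, and a good $t\in(c,t_0)$ with $x\in\Omega_t$. The cap $\Omega_t$ has area at least $m(t_0)$, so $x$ lies on the boundary of a convex subcap whose radius is independent of $r$. The points of this subcap within geodesic distance $r$ of $x$ form a set $E_r\subset\Omega^+$ with
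\[
\mu(E_r)=\big(\tfrac12+o(1)\big)\pi r^2\qquad\text{as }r\to0 .
\]
Put $a=e^{-w_1(p)/2}$. Since $w_1\in C(\overline\Omega)$, the set $E_r$ lies in a Euclidean disc about $p$ of radius $(1+o(1))ar$, and $|E_r|=(\frac12+o(1))\pi a^2r^2$. Thus $\Omega^+$ has lower density at least $\frac12$ at $p$. The same holds for the disjoint set $\Omega^-$, so $\Omega$ has density one at $p$. \hfill$\Box$

\bigskip\noindent
{\bf Proof of Corollary \ref{cor}.} Given solutions $u_1,u_2$, set
\[
w_i=u_i+\ln K+\ln\rho-\ln\int_\Omega Ke^{u_i}.
\]
These satisfy \eqref{pair} with $f_1=f_2=f+\Delta\ln K\ge0$. Theorem \ref{main} forces $w_1\equiv w_2$. So $u_2-u_1$ is constant, and it vanishes on $\partial\Omega$. \hfill$\Box$

\bigskip\noindent
{\bf Proof of Theorem \ref{multi}.} Repeat the proof of Theorem \ref{main} with case (b) of Theorem B. A $C^1$ domain has density $\frac12$ at each boundary point, so $\rho=8\pi$ is excluded. \hfill$\Box$

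\section{Necessity of the corrections}

{\bf Unequal right-hand sides.} The hypotheses of Statement A imply no positive lower bound for $\rho$ on any domain. Take any admissible $w_1$, for instance a very negative constant, and let $w_2=w_1+A|x|^2-B$, where $4A\ge\max e^{w_1}$ and $B$ makes the masses equal. Then
\[
f_2-f_1=4A+e^{w_2}-e^{w_1}>0 .
\]
The pair \eqref{easy} is a special case. The argument in \cite{GM} breaks down at the levels $t<c$, where the boundary of $\{w_2-w_1>t\}$ includes $\partial\Omega$ as well as the level curve.

\medskip\noindent
{\bf The critical mass.} Identify $\R^2$ with $\mathbb C$ and let $P(z)=z-z^3/3$. This polynomial is injective on $\overline{B_1}$, because there $z^2+z\zeta+\zeta^2=3$ forces $z=\zeta=\pm1$. So $\Omega=P(B_1)$ is a bounded Jordan domain. It is the interior of a nephroid, with inward cusps at $\pm\frac23$. The polynomials $q_\pm(z)=1+z^2\pm2iz$ have no common zero. For $\lambda>0$ we may therefore define $W_\lambda\in C^\infty(\Omega)\cap C(\overline\Omega)$ by
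\[
e^{W_\lambda(P(z))}=\frac{128}{\big(\lambda|q_+(z)|^2+\lambda^{-1}|q_-(z)|^2\big)^2},\qquad|z|\le1 .
\]
Let $F=q_+/q_-$. From $q_+'q_--q_+q_-'=4iP'$ we get
\[
e^{W_\lambda\circ P}\,|P'|^2=\frac{8|\lambda F'|^2}{(1+|\lambda F|^2)^2},
\]
so $\Delta W_\lambda+e^{W_\lambda}=0$ by Liouville's formula. Also $F=(J+i)/(J-i)$, where $J(z)=\frac12(z+z^{-1})$ maps $B_1$ bijectively onto the Riemann sphere minus $[-1,1]$. Thus $\lambda F$ is injective and omits only an arc, which gives $\int_\Omega e^{W_\lambda}=8\pi$.

Finally, $|q_+|=|q_-|$ on $\partial B_1$ but not at $z=i/2$. Hence $W_2$ and $W_{1/2}$ are distinct solutions with the same boundary values and the same mass $8\pi$. The exceptional case in Theorem \ref{main} therefore occurs.

\end{document}
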